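\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A phase equation for the vibrating modes\\ of beams with two piers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short and self-contained proof is given of the spectral theorem of Garrione and Gazzola for hinged beams with two intermediate piers. An increasing phase function is attached to each span. For symmetric beams, the eigenvalues are characterized by the requirement that two phases add up to a multiple of $\pi$, and each phase also counts the zeros on its own span. The ordering of the eigenvalues, their analytic dependence on the piers, the number of nodes and their motion between the spans are all read from this one equation. The positions of the piers at which a node changes span are obtained in closed form.
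\end{abstract}

\section{Introduction}

When the deck of a bridge oscillates, one of the easiest things to record is the position of its nodes. The report on the Tacoma Narrows Bridge \cite{AKW} contains a catalogue of such observations. A basic model for them is a hinged beam resting on two piers, for which one would like to know the frequencies, the number of nodes of each mode and the spans on which these nodes lie.

Garrione and Gazzola \cite{GG} answered these questions with a complete spectral theorem, on which their stability analysis is built; see also \cite{GGlin,GGbook}. It consists of Theorems 5, 6, 8, 10, 11 and Proposition 9 in \cite{GG}. These give the characteristic equation for arbitrary piers and, for symmetric piers, a full description of the eigenvalues, the eigenfunctions and their zeros. The proof in \cite{GG} studies the zero sets of two transcendental functions of two variables. Each branch is identified through an asymptotic expansion at the clamped limit. The zeros are then followed along the branch as it crosses several families of lines and hyperbolas, with separate cases according to signs and parities.

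Parts of the statement can be reached in other ways. The theory of oscillation kernels of Gantmacher and Krein \cite{GK} yields simplicity and Sturm-type nodal properties for much more general multi-span rods, at the price of developing the total positivity of their Green functions. Berchio, Falocchi and Garrione \cite{BFG} proved simplicity for symmetric nonconstant densities, while Garrione \cite{G} treated beams with one pier. We are not aware of a different proof of the whole statement.

Here we prove all of it from two calculus lemmas. On a side span, or on half of the central span once the parity is fixed, the admissible shape is unique up to a factor. Its slope and its curvature at the pier determine an angle. This angle increases with the length of the span, and its quotient by $\pi$ counts the zeros of the shape. Two shapes can be joined when their angles add up to a multiple of $\pi$. Hence
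\begin{center}
{\bf the integer that labels an eigenvalue is the one that counts the nodes,}
\end{center}
and the count is made for each fixed position of the piers, with no continuation argument. Beyond calculus, we only use the spectral theorem for compact self-adjoint operators and the analytic implicit function theorem.

Several ingredients are borrowed. Counting zeros with an angle is the idea of Pr\"ufer \cite{P}. Matching rotations and bending moments at the supports is the classical method for continuous beams, see Veletsos and Newmark \cite{VN}, and adding up contributions of the single members is reminiscent of the frequency count of Wittrick and Williams \cite{WW}. The quotients $\sin x/\sinh x$ and $\cos x/\cosh x$, with their decreasing extrema, are already used in \cite{GG} to locate zeros. Our contribution is to observe that the Pr\"ufer angles of these two quotients govern both the matching at the piers and the nodal count.

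The results are stated in Section \ref{results} and proved in Section \ref{proofs}. Section \ref{final} contains some final remarks.

\section{The vibrating modes of a beam with two piers}\label{results}

\subsection{The eigenvalue problem and two phase functions}

Let $0<a,b<1$ and $\N=\{0,1,2,\ldots\}$. The piers divide the beam $I=(-\pi,\pi)$ into the spans
$$
I_-=(-\pi,-b\pi),\qquad I_0=(-b\pi,a\pi),\qquad I_+=(a\pi,\pi).
$$
We endow $V(I)=\{u\in H^2\cap H^1_0(I);\ u(-b\pi)=u(a\pi)=0\}$ with the scalar product $\int_Iu''v''$ and we look for nontrivial $e\in V(I)$ such that
\begin{equation}\label{eig}
\int_Ie''v''=\mu\int_Iev\qquad\forall v\in V(I).
\end{equation}
Since $V(I)$ embeds compactly into $L^2(I)$, it has an orthogonal basis of eigenfunctions. The eigenvalues are positive and we write $\mu=\lambda^4$ with $\lambda>0$.

An index $j\in\{0,1\}$ will denote the parity: $j=0$ for even functions, $j=1$ for odd ones. We put
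$$
c_0=\cos,\quad C_0=\cosh,\qquad c_1=\sin,\quad C_1=\sinh,\qquad f_j=\frac{c_j}{C_j}.
$$
Each $f_j$ is analytic on $\R$, with $f_j(0)=1$ and $f_j'(0)=0$. The functions $f_j$ and $f_j'$ have no common zero, because it would be a common zero of $c_j=f_jC_j$ and $c_j'$. Therefore there are unique analytic functions $\rho_j>0$ and $\theta_j$ on $\R$ such that
\begin{equation}\label{polar}
f_j=\rho_j\cos\theta_j,\qquad -f_j'=\rho_j\sin\theta_j,\qquad\theta_j(0)=0.
\end{equation}
We call $\theta_0$ and $\theta_1$ the \emph{phases}. Wherever $f_j\neq0$ and $t>0$, we have $\tan\theta_j=-f_j'/f_j$, that is,
\begin{equation}\label{tan}
\tan\theta_0(t)=\tanh t+\tan t,\qquad\tan\theta_1(t)=\coth t-\cot t.
\end{equation}

As in \cite{GG}, we denote by $\Lambda_0<\Lambda_2<\ldots$ the positive roots of $\tan(\Lambda\pi)=-\tanh(\Lambda\pi)$ and by $\Lambda_1<\Lambda_3<\ldots$ those of $\tan(\Lambda\pi)=\tanh(\Lambda\pi)$. We also set $\Lambda^*_{2m}=\Lambda^*_{2m+1}=\Lambda_{2m+1}$. The $\Lambda_n^4$ are the eigenvalues of the beam clamped at its endpoints, and the $(\Lambda_n^*)^4$ are those of the hinged beam clamped at its midpoint.

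\subsection{Eigenvalues and eigenfunctions}

The first statement holds for every position of the piers. It contains \cite[Theorem 5]{GG} and is proved in Section \ref{pfgeneral}.

\begin{theorem}\label{general}
Put $p=\lambda(1-b)\pi$, $q=\lambda(1-a)\pi$, $r=\lambda(a+b)\pi$. Then $\lambda^4$ is an eigenvalue of \eqref{eig} if and only if
\begin{equation}\label{chargen}
\begin{aligned}
&\sin(2\lambda\pi)\sinh p\,\sinh q\,\sinh r+\sinh(2\lambda\pi)\sin p\,\sin q\,\sin r\\
&\quad-\sin p\,\sinh q\,\sin(q+r)\sinh(p+r)-\sin q\,\sinh p\,\sin(p+r)\sinh(q+r)\\
&\quad+2\sin p\,\sin q\,\sinh p\,\sinh q=0.
\end{aligned}
\end{equation}
All the eigenvalues are simple and all the eigenfunctions belong to $C^2(\overline I)$.
\end{theorem}

The form printed in \cite{GG} is obtained on multiplying \eqref{chargen} by $\sinh r$ and using the identity $\sinh r\,\sinh(2\lambda\pi)=\sinh(p+r)\sinh(q+r)-\sinh p\,\sinh q$.

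In the remaining statements the beam is symmetric, $b=a$, and we abbreviate
\begin{equation}\label{ts}
t=a\pi\lambda,\qquad s=(1-a)\pi\lambda.
\end{equation}
The next result contains \cite[Theorem 6]{GG}; its proof is in Section \ref{pfexplicit}.

\begin{theorem}\label{explicit}
Let $b=a$. Every eigenfunction of \eqref{eig} is even or odd. For $\lambda>0$ and $j\in\{0,1\}$, the following are equivalent:

$(i)$ $\lambda^4$ is an eigenvalue with an eigenfunction of parity $j$;

$(ii)$ $c_j(\lambda\pi)\,C_j(t)\sinh s=C_j(\lambda\pi)\,c_j(t)\sin s$;

$(iii)$ there exists $m\in\N$ such that
\begin{equation}\label{phase}
\boxed{\ \theta_j\big(a\pi\lambda\big)+\theta_1\big((1-a)\pi\lambda\big)=(m+1)\pi.\ }
\end{equation}
Assume that they hold. If $c_j(\lambda\pi)=0$, namely $\lambda-\frac12\in\N$ for $j=0$ and $\lambda\in\N$ for $j=1$, then $c_j(t)=\sin s=0$ and an eigenfunction is $c_j(\lambda x)$. Otherwise $c_j(t)\sin s\neq0$, and an eigenfunction is the extension with parity $j$ of
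\begin{equation}\label{formula}
\begin{cases}
\dfrac{\sinh s}{C_j(t)}\Big(C_j(t)\,c_j(\lambda x)-c_j(t)\,C_j(\lambda x)\Big)&x\in[0,a\pi],\\[3mm]
\dfrac{c_j(t)}{\sin s}\Big(\sinh s\,\sin[\lambda(\pi-x)]-\sin s\,\sinh[\lambda(\pi-x)]\Big)&x\in[a\pi,\pi].
\end{cases}
\end{equation}
\end{theorem}

The advantage of the \emph{phase equation} \eqref{phase} over $(ii)$ is that it isolates one eigenvalue at a time, and that it does not degenerate at $a=0$ or $a=1$. In Section \ref{pfbranches} we deduce from it the following form of \cite[Theorem 8]{GG}.

\begin{theorem}\label{branches}
Let $n=2m+j$ with $m\in\N$ and $j\in\{0,1\}$. For every $a\in[0,1]$, equation \eqref{phase} has exactly one positive solution $\lambda_n(a)$. The function $\lambda_n$ is analytic on $[0,1]$, with
$$
\lambda_n(1)=\Lambda_n,\qquad\lambda_n(0)=\Lambda_n^*.
$$
If $b=a\in(0,1)$, then $\lambda_0(a)<\lambda_1(a)<\ldots$ and the numbers $\lambda_n(a)^4$ are all the eigenvalues of \eqref{eig}. They are simple, and the associated eigenfunctions $e_n\in C^2(\overline I)$ have the parity of $n$ and form an orthogonal basis of $V(I)$.
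\end{theorem}

\subsection{Number and position of the nodes}

Following \cite{GG}, let $i(e_n)$ be the number of zeros of $e_n$ in $I_-\cup I_0\cup I_+$, increased by $2$ when $e_n'(a\pi)=0$. For each $n$ we introduce the $\lfloor n/2\rfloor$ numbers
\begin{equation}\label{ank}
a_{n,k}=\frac{\Lambda_k}{\Lambda_k+\Lambda_{n-1-k}}\qquad(0\le k<n,\quad k\equiv n\bmod2).
\end{equation}
The nodal theorem, proved in Section \ref{pfnodal}, contains \cite[Proposition 9 and Theorem 10]{GG} and adds the exact location of the transitions.

\begin{theorem}\label{nodal}
Let $b=a\in(0,1)$ and $n\in\N$.

$(i)$ We have $i(e_n)=n$. All the zeros of $e_n$ in $\overline I$ are simple, except that those at the piers are exactly double when $a$ is one of the $a_{n,k}$.

$(ii)$ The map $a\mapsto a\lambda_n(a)$ is strictly increasing. Let $k\equiv n\bmod2$. If $k\ge n$, the curve $\lambda=\lambda_n(a)$ does not meet the hyperbola $\lambda=\Lambda_k/a$ for $a\in(0,1)$. If $k<n$, it meets it exactly once, at $a=a_{n,k}$, where $\lambda_n=\Lambda_k+\Lambda_{n-1-k}$.

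$(iii)$ The function $e_n$ has $\#\{k;\ a_{n,k}<a\}$ zeros in $(0,a\pi)$ and $\#\{k;\ a_{n,k}>a\}$ zeros in $I_+$. As $a$ decreases through $a_{n,k}$, two zeros leave the central span, one through each pier, and enter the side spans.
\end{theorem}

By Item $(i)$, an eigenfunction has constant sign precisely when it has double zeros at the piers and no zeros inside the spans, which means $n=2$ and $a=a_{2,0}$. Thus
\begin{center}
{\bf a positive mode exists only for $a=\Lambda_0/(\Lambda_0+\Lambda_1)$, with $\lambda=\Lambda_0+\Lambda_1$.}
\end{center}
Since $\pi\Lambda_0\approx2.36502$ and $\pi\Lambda_1\approx3.92660$, these are the values $a\approx0.3759$ and $\lambda\approx2.00269$ found numerically in \cite{GG}.

The last statement is \cite[Theorem 11]{GG}, see Section \ref{pfgaps} for the proof.

\begin{theorem}\label{gaps}
Let $b=a\in(0,1)$. Then $m+1<\lambda_{2m+1}(a)\le m+2$ for all $m\in\N$. Every interval of width $3$ in $(0,+\infty)$ contains at least three of the $\lambda_n(a)$, and $\lambda_{n+1}(a)/\lambda_n(a)\to1$ as $n\to\infty$.
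\end{theorem}

\section{Proofs}\label{proofs}

\subsection{Two lemmas on a single span}

\begin{lemma}\label{phases}
For all $t>0$ we have $\theta_j'(t)>0$ and $0<\theta_0(t)-\theta_1(t)<\pi$. Moreover, $\theta_j(t)\to+\infty$ as $t\to+\infty$, and
\begin{equation}\label{clamped}
\theta_j(\pi\Lambda_{2k+j})=(k+1)\pi\qquad\forall k\in\N.
\end{equation}
\end{lemma}

\begin{proof}
We differentiate \eqref{tan} and multiply by $f_j^2=\rho_j^2\cos^2\theta_j$. We also multiply the difference of the two identities \eqref{tan} by $f_0f_1=\sin(2t)/\sinh(2t)$. This gives
$$
\rho_0^2\theta_0'=\frac{1+f_0^2}{\cosh^2t},\qquad\rho_1^2\theta_1'=\frac{1-f_1^2}{\sinh^2t},\qquad
\rho_0\rho_1\sin(\theta_0-\theta_1)=2\,\frac{\sinh(2t)-\sin(2t)}{\sinh^2(2t)},
$$
first where $f_0f_1\neq0$ and then, by continuity, for all $t>0$. The three right-hand sides are positive because $|\sin x|<\sinh x$ for $x>0$. Hence $\theta_j'>0$. The continuous function $\theta_0-\theta_1$ vanishes at $0$ and has positive sine afterwards, so it stays in $(0,\pi)$. The increasing function $\theta_j$ is unbounded, since $\cos\theta_j$ has infinitely many positive zeros. Finally, by \eqref{tan}, the $\pi\Lambda_{2k+j}$ are the positive zeros of $\sin\theta_j$ in increasing order, which proves \eqref{clamped}.
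\end{proof}

For $t>0$ we define the \emph{shape}
$$
w_{j,t}(x)=\frac{c_j(x)-f_j(t)\,C_j(x)}{C_j(t)\,\rho_j(t)}=\frac{C_j(x)}{C_j(t)\,\rho_j(t)}\,\big(f_j(x)-f_j(t)\big).
$$
The solutions of $w''''=w$ having parity $j$ are the combinations of $c_j$ and $C_j$. Those that vanish at $t$ are therefore the multiples of $w_{j,t}$.

\begin{lemma}\label{shape}
Let $t>0$. Then
\begin{equation}\label{data}
w_{j,t}'(t)=-\sin\theta_j(t),\qquad w_{j,t}''(t)=-2\cos\theta_j(t).
\end{equation}
The function $w_{j,t}$ has exactly $\lceil\theta_j(t)/\pi\rceil-1$ zeros in $(0,t)$, all of them simple. Moreover, $w_{0,t}(0)>0$ and $w_{1,t}'(0)>0$.
\end{lemma}

\begin{proof}
We omit the index $j$. The second expression of $w_t$ gives $w_t'(t)=f'(t)/\rho(t)$. The first one, with $c''=-c$ and $C''=C$, gives $w_t''(t)=-2f(t)/\rho(t)$. So \eqref{data} follows from \eqref{polar}.

The critical points $0=t_0<t_1<\ldots$ of $f$ in $[0,+\infty)$ are given by $\theta(t_k)=k\pi$. At these points $c=fC$ and $c'=fC'$, whence $1=c^2+(c')^2=f^2\cosh(2t_k)$. Taking the sign from \eqref{polar}, we get
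$$
f(t_k)=\frac{(-1)^k}{\sqrt{\cosh(2t_k)}}.
$$
Let $K=\lceil\theta(t)/\pi\rceil-1$, so that $t_K<t\le t_{K+1}$. As $f$ is strictly monotone between consecutive critical points, we have $|f(t)|<|f(t_K)|\le|f(t_k)|$ for $0\le k\le K$. Thus $f-f(t)$ has sign $(-1)^k$ at $t_k$ for these $k$. It then has exactly one zero, which is simple, in each of the $K$ intervals $(t_{k-1},t_k)$ with $1\le k\le K$, and it has none in $[t_K,t)$. The last assertion follows from $f(0)-f(t)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{pfgeneral}

Testing \eqref{eig} with functions supported in one span shows that an eigenfunction solves $e''''=\lambda^4e$ on each span. If $e\in V(I)\subset C^1(\overline I)$ has this property, two integrations by parts give, for all $v\in V(I)$,
$$
\int_I\big(e''v''-\lambda^4ev\big)=\Big[e''v'\Big]_{-\pi}^{\pi}-\sum_{x\in\{-b\pi,a\pi\}}\big(e''(x^+)-e''(x^-)\big)v'(x).
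$$
The four values of $v'$ appearing here are arbitrary. Hence the solutions of \eqref{eig} are exactly the functions $e\in C^2(\overline I)$ that solve $e''''=\lambda^4e$ on each span, vanish at the piers and satisfy $e(\pm\pi)=e''(\pm\pi)=0$.

Put $t=r/2$, which agrees with \eqref{ts} if $b=a$, and let $x_0$ be the midpoint of $I_0$. On a side span, the conditions $e=e''=0$ at the endpoint make $e$ odd about that point. On $I_0$, the even and the odd part of $e$ about $x_0$ both vanish at the piers. Therefore
$$
e(x)=\begin{cases}
B_-\,w_{1,p}\big(\lambda(\pi+x)\big)&x\in\overline I_-,\\
A_0\,w_{0,t}\big(\lambda(x-x_0)\big)+A_1\,w_{1,t}\big(\lambda(x-x_0)\big)&x\in\overline I_0,\\
B_+\,w_{1,q}\big(\lambda(\pi-x)\big)&x\in\overline I_+,
\end{cases}
$$
and it only remains to match $e'$ and $e''$ at the piers. By \eqref{data}, the matching at $a\pi$ reads
\begin{equation}\label{match}
\sum_{j=0}^1A_j\big(\sin\theta_j(t),\,\cos\theta_j(t)\big)=B_+\big(-\sin\theta_1(q),\,\cos\theta_1(q)\big).
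\end{equation}
Write $S_j(y)=\sin\big(\theta_j(t)+\theta_1(y)\big)$. A number $B_+$ satisfying \eqref{match} exists, and is unique, if and only if the left-hand side is parallel to the unit vector on the right. This is the first equation in
\begin{equation}\label{system}
A_0S_0(q)+A_1S_1(q)=0,\qquad A_0S_0(p)-A_1S_1(p)=0.
\end{equation}
The second is the corresponding condition for $B_-$, obtained by reflection about $x_0$. So the solutions of \eqref{eig} correspond linearly and bijectively to the solutions $(A_0,A_1)$ of \eqref{system}. Since $0<\theta_0(t)-\theta_1(t)<\pi$, the numbers $S_0(q)$ and $S_1(q)$ cannot both vanish. Hence every eigenvalue is simple, and $\lambda^4$ is an eigenvalue if and only if
\begin{equation}\label{det}
S_0(q)S_1(p)+S_0(p)S_1(q)=0.
\end{equation}

It remains to write \eqref{det} explicitly. By \eqref{polar} and the addition formulas,
\begin{equation}\label{SD}
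\rho_j(t)\rho_1(y)S_j(y)=-(\partial_t+\partial_y)\,\frac{c_j(t)\sin y}{C_j(t)\sinh y}=-\frac{D_j(y)}{C_j(t)^2\sinh^2y},
\end{equation}
where
$$
D_j(y)=c_j(t+y)\,C_j(t)\sinh y-C_j(t+y)\,c_j(t)\sin y.
$$
Thus \eqref{det} is equivalent to $2D_0(q)D_1(p)+2D_0(p)D_1(q)=0$. We expand, recalling that $2t=r$ and $p+q+r=2\lambda\pi$. The terms containing $\sinh p\,\sinh q$ and $\sin p\,\sin q$ give the first line of \eqref{chargen}. The coefficient of $-\sin p\,\sinh q$ is
\begin{multline*}
2\cos(t+q)\sin t\,\sinh(t+p)\cosh t+2\sin(t+q)\cos t\,\cosh(t+p)\sinh t\\
=\sin(q+r)\sinh(p+r)-\sin q\,\sinh p,
\end{multline*}
by the product-to-sum formulas. That of $-\sin q\,\sinh p$ is obtained by exchanging $p$ and $q$. These give the other two lines of \eqref{chargen}. \qed

\subsection{Proof of Theorem \ref{explicit}}\label{pfexplicit}

If $b=a$, then $x_0=0$ and $p=q=s$, so that \eqref{system} reduces to $A_0S_0(s)=A_1S_1(s)=0$. At most one of the $S_j(s)$ vanishes. Hence every eigenfunction has a parity, and $(i)$ holds if and only if $S_j(s)=0$. This is equivalent to $(ii)$ by \eqref{SD}, and to $(iii)$ because the phases are positive. If \eqref{phase} holds, then \eqref{match} with $A_j=1$ gives $B_+=(-1)^{m+1}$. The eigenfunction is thus the extension with parity $j$ of
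\begin{equation}\label{mode}
e(x)=\begin{cases}
w_{j,t}(\lambda x)&x\in[0,a\pi],\\
(-1)^{m+1}\,w_{1,s}\big(\lambda(\pi-x)\big)&x\in[a\pi,\pi].
\end{cases}
\end{equation}

By \eqref{phase} we have $|\cos\theta_j(t)|=|\cos\theta_1(s)|$, so $c_j(t)=0$ if and only if $\sin s=0$. If both vanish, then $c_j(\lambda\pi)=c_j(t+s)=0$, and $c_j(\lambda x)$ satisfies all the conditions found at the beginning of Section \ref{pfgeneral}. If neither vanishes, then $c_j(\lambda\pi)\neq0$ by $(ii)$. In this case each piece of \eqref{formula} is a multiple of the corresponding piece of \eqref{mode}. The two factors coincide, because $e$ is $C^2$ and both pieces of \eqref{formula} have second derivative $-2\lambda^2c_j(t)\sinh s\neq0$ at $a\pi$. \qed

\subsection{Proof of Theorem \ref{branches}}\label{pfbranches}

For $n=2m+j$, consider the analytic function
$$
\Phi_n(a,\lambda)=\theta_j\big(a\pi\lambda\big)+\theta_1\big((1-a)\pi\lambda\big)-(m+1)\pi.
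$$
Let $a\in[0,1]$. By Lemma \ref{phases}, $\Phi_n(a,\cdot)$ increases from $-(m+1)\pi$ to $+\infty$, with $\partial_\lambda\Phi_n>0$ for $\lambda>0$. It therefore has a unique positive zero $\lambda_n(a)$, which is analytic in $a$ by the implicit function theorem. Setting $a=1$ and $a=0$ in \eqref{phase} and using \eqref{clamped}, we find $\lambda_n(1)=\Lambda_{2m+j}$ and $\lambda_n(0)=\Lambda_{2m+1}$.

For $a,\lambda>0$, Lemma \ref{phases} also gives
$$
\Phi_{2m}-\Phi_{2m+1}=\theta_0(t)-\theta_1(t)>0,\qquad\Phi_{2m+1}-\Phi_{2m+2}=\pi-\theta_0(t)+\theta_1(t)>0.
$$
Hence $\lambda_n(a)<\lambda_{n+1}(a)$ for all $n$. By Theorems \ref{general} and \ref{explicit}, the $\lambda_n(a)^4$ exhaust the eigenvalues, they are simple, and $e_n$ is of class $C^2$ with parity $j$. Since $V(I)$ has an orthogonal basis of eigenfunctions, the $e_n$ form such a basis. \qed

\subsection{Proof of Theorem \ref{nodal}}\label{pfnodal}

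Let $n=2m+j$, take $\lambda=\lambda_n(a)$ in \eqref{ts} and put $\sigma=\theta_j(t)/\pi$. By \eqref{phase}, $\theta_1(s)/\pi=m+1-\sigma$. Lemma \ref{shape}, applied to the two pieces of \eqref{mode}, shows that $e_n$ has
\begin{equation}\label{count}
\lceil\sigma\rceil-1\ \text{ zeros in }(0,a\pi),\qquad\lceil m+1-\sigma\rceil-1\ \text{ zeros in }I_+.
\end{equation}
It also shows that these zeros and those at $\pm\pi$ are simple, and that the origin is a simple zero if $j=1$ and is not a zero if $j=0$. At the pier we have
$$
e_n'(a\pi)=-\lambda\sin(\pi\sigma),\qquad e_n''(a\pi)=-2\lambda^2\cos(\pi\sigma).
$$
If $\sigma\notin\N$, the zeros at the piers are simple and the numbers \eqref{count} add up to $m$. If $\sigma\in\N$, these zeros are exactly double and the numbers add up to $m-1$. In both cases $i(e_n)=2m+j=n$.

We now let $a$ vary and denote by a dot the derivative with respect to $a$. Differentiating \eqref{phase} and $\log(t/s)=\log\big(a/(1-a)\big)$, we obtain
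$$
\theta_j'(t)\,\dot t+\theta_1'(s)\,\dot s=0,\qquad\frac{\dot t}{t}-\frac{\dot s}{s}=\frac1{a(1-a)}>0,
$$
whence $\dot t>0>\dot s$. So $a\lambda_n(a)$ is strictly increasing, and $\sigma$ increases strictly and continuously from $0$ to $m+1$ as $a$ goes from $0$ to $1$.

Write an index $k\equiv n\bmod2$ as $k=2(\ell-1)+j$ with $\ell\ge1$. By \eqref{clamped}, the equality $a\lambda_n(a)=\Lambda_k$ is equivalent to $\sigma=\ell$. This occurs for exactly one $a\in(0,1)$ if $\ell\le m$, that is, if $k<n$, and for none otherwise. When it occurs, $\theta_1(s)=(m+1-\ell)\pi$, and \eqref{clamped} gives
$$
a\lambda_n=\Lambda_k,\qquad(1-a)\lambda_n=\Lambda_{2(m-\ell)+1}=\Lambda_{n-1-k}.
$$
Adding, we get $\lambda_n=\Lambda_k+\Lambda_{n-1-k}$ and then $a=a_{n,k}$. This proves $(ii)$ and completes $(i)$.

The two numbers in \eqref{count} count the $\ell\in\{1,\ldots,m\}$ with $\ell<\sigma$ and with $\ell>\sigma$, respectively. This gives the formulas in $(iii)$. To see that the zeros do pass through the piers, let $a\downarrow a_{n,k}$, so that $t$ decreases to the critical point $t_\ell$ of $f_j$. By the proof of Lemma \ref{shape}, the last zero of $w_{j,t}$ in $(0,t)$ is the solution of $f_j(x)=f_j(t)$ in $(t_{\ell-1},t_\ell)$. It tends to $t_\ell$ because $f_j$ is strictly monotone on that interval. Hence the last zero of $e_n$ in $I_0$ reaches the pier. The same argument, with $f_1$ and $s$, shows that the first zero in $I_+$ reaches the pier as $a\uparrow a_{n,k}$. \qed

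\subsection{Proof of Theorem \ref{gaps}}\label{pfgaps}

The positive zeros of $\cos\theta_1$ are the points $k\pi$ with $k\ge1$, so that $\theta_1(k\pi)=(k-\frac12)\pi$. For $k\in\N$ and $k\pi<y<(k+1)\pi$, formula \eqref{tan} then gives $\theta_1(y)=k\pi+\arctan(\coth y-\cot y)$. Since $\coth y>0$, it follows that
$$
y-\tfrac\pi2<\theta_1(y)<\big(k+\tfrac12\big)\pi.
$$
Take $\lambda=N$, a positive integer, so that $t+s=N\pi$. Either $t/\pi$ and $s/\pi$ are both integers, or neither is and their integer parts add up to $N-1$. In both cases
$$
(N-1)\pi\le\theta_1(t)+\theta_1(s)<N\pi.
$$
Hence $\Phi_{2m+1}(a,m+1)<0\le\Phi_{2m+1}(a,m+2)$, that is, $m+1<\lambda_{2m+1}\le m+2$.

An interval with endpoints $\alpha>0$ and $\alpha+3$ contains $(M,M+2]$ for $M=\lceil\alpha\rceil$, and therefore it contains $\lambda_{2M-1}<\lambda_{2M}<\lambda_{2M+1}$. The interval $(0,3)$ contains $\lambda_0,\lambda_1,\lambda_2$, because $\lambda_3\le3$. Finally, the bounds and the ordering give $\lambda_n=n/2+O(1)$, so that $\lambda_{n+1}/\lambda_n\to1$. \qed

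\section{Concluding remarks}\label{final}

The reason why a fourth order problem can be handled by angles is that $f_j$ solves the second order equation
$$
\big(C_j^2f_j'\big)'+2C_j^2f_j=0,
$$
of which $\theta_j$ is a Pr\"ufer angle. By \eqref{data}, the slope and the curvature of a mode at a pier carry the same information as $f_j'$ and $f_j$. Three facts then suffice: the phases increase, their difference stays in $(0,\pi)$, and the extrema of $f_j$ decrease in absolute value. They are responsible, respectively, for the analytic branches, for simplicity with alternating parities, and for the nodal count.

The nodal argument uses the symmetry of the piers, as does the one in \cite{GG}, and it uses the explicit solutions available for constant density. When $b\neq a$, both central shapes enter \eqref{system} and Lemma \ref{shape} no longer counts the zeros in $I_0$. It would be interesting to find an equally direct count in that case, for more than two piers, or for the densities considered in \cite{BFG}.

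\end{document}
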